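\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\rr{\mathfrak r}
\def\uu{\mathfrak u}
\def\G{\mathfrak G}
\def\U{\mathfrak U}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\LARGE\bf Compact groups of automorphisms\\[3mm] and forms of Kac-Moody algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

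\section{Introduction}

Finite order automorphisms and real forms of affine Kac-Moody algebras were classified in the work of Levstein \cite{L} and of Rousseau and his coauthors (\cite{BR}, \cite{B3R}, \cite{BMR}). Heintze \cite{H} outlined a second approach, which he carried out with Gro{\ss} in \cite{HG}. It describes a finite order automorphism by finite dimensional invariants, the same ones for smooth and for algebraic loops. It also shows that real forms correspond to involutions and have an essentially unique Cartan decomposition.

These results concern cyclic groups, the fields $\R$ and $\C$, and the affine type. In this paper we go beyond each of the three restrictions.
\begin{enumerate}
\item[(1)] We classify the actions of an \emph{arbitrary compact Lie group} by linear and antilinear automorphisms on affine Kac-Moody algebras. The invariants are explicit, and the smooth and algebraic classifications coincide (Theorems \ref{smooth} and \ref{inv}).
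\item[(2)] We classify the forms of affine Kac-Moody algebras over an \emph{arbitrary field of characteristic zero}, together with all finite group actions on them, by finite dimensional data modulo three elementary moves (Theorem \ref{main}). Over a $p$-adic field there are only finitely many for a given algebra and group (Corollary \ref{fields}).
\item[(3)] For an \emph{arbitrary symmetrizable} indecomposable Kac-Moody algebra we show that every compact group of linear and antilinear automorphisms preserves a compact real form, which is unique up to the centralizer of the group (Theorem \ref{cartan}). So Cartan's correspondence between real forms and involutions holds for all these algebras.
\end{enumerate}

The closest earlier results known to us, besides \cite{HG}, are the following. Over general fields there is the theory of almost split forms (\cite{B3R}, \cite{Re}) and the classification of torsors over $k[z^{\pm1}]$ by Chernousov, Gille and Pianzola \cite{CGP}. The data in (2) are equivariant versions of the loop cocycles of \cite{GP}. What (2) adds is the group action and the forms which are not almost split, whose centroid is the coordinate ring of a nonsplit affine conic. In (3), the existence of a Cartan involution for a real form is known (\cite{BR}, \cite{KW}). So is the bijection with involutions for almost split forms \cite{B3R} and in the affine case (\cite{BMR}, \cite{HG}). We know of no earlier proof of it for almost compact forms of indefinite type. The smooth half of (1) is close to the classification of equivariant bundles by isotropy representations (\cite{CKMS}, \cite{HH}), and the main point there is the algebraic half.

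The algebraic case of \cite{HG} rests on Levstein's theorem that an automorphism of finite order preserves a Cartan subalgebra. This fails for general finite groups, as we will see in section 4. We use instead an invariant pair of filtrations, which we split by averaging. This step is modelled on the Levi decomposition of bounded subgroups (\cite{Re}, \cite{CM}) and on the invariant twin apartments of an involution (\cite{KW}, \cite{GHM}). The uniqueness statements in (2) and (3) are then obtained by moving the pair of filtrations along a segment.

\section{Kac-Moody algebras and group actions}

Let $\Omega$ be an algebraically closed field of characteristic $0$. It carries the discrete topology, but for $\Omega=\C$ we also allow the usual one. Let $\hat\G$ be the Kac-Moody algebra over $\Omega$ of an indecomposable symmetrizable generalized Cartan matrix which is not of finite type \cite{K}. Its center $\mathfrak c$ lies in the derived algebra $\hat\G'$.

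We mostly work with $\G:=\hat\G/\mathfrak c=\n^-\oplus\h\oplus\n^+$. This algebra has trivial center, and the simple roots $\alpha_i$ form a basis of $\h^*$. Let $G\subset\Aut\G$ be generated by the torus $T$ of diagonal automorphisms and the root groups of the real roots. Let $B^\pm$ be its standard Borel subgroups and $N$ the normalizer of $\h$ in $G$, so that $N/T$ is the Weyl group $W$. The \emph{Cartan subalgebras} are the $g\h$ with $g\in G$.

For $\Omega=\C$ let $\omega_0$ be the antilinear involution of $\hat\G$, and of $\G$, which sends the Chevalley generators $e_i$ to $-f_i$ and is $-1$ on the real Cartan subalgebra. Its conjugates are the \emph{compact involutions}, and their fixed algebras are the \emph{compact real forms}.

We use the following standard results.
\begin{enumerate}
\item[(A)] (\cite{PK}, see also \cite{KW}) $\Aut\G$ is generated by its normal subgroup $G$, the diagram automorphisms and the Chevalley involution. In particular every automorphism lifts to $\hat\G$. The algebra $\G$ determines the Cartan matrix up to numbering.
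\item[(B)] (\cite{PK}, \cite{Re}) $(B^+,B^-,N)$ is a twin $BN$-pair. In particular $G=B^+NB^+=B^-NB^-=B^+NB^-$.
\item[(C)] (Davis, see \cite[Chapter 12]{AB}) A group of automorphisms of a building, not necessarily type preserving, which has a bounded orbit of chambers stabilizes a spherical residue.
\item[(D)] (\cite{KP}) If $\Omega=\C$, then $G=G^{\omega_0}B^+$, and $W$ has representatives in $G^{\omega_0}$.
\end{enumerate}
A semilinear automorphism is the product of a linear one and a field automorphism acting on the coefficients of the split $\Q$-form. By (A) it permutes the Cartan subalgebras.

Let $\Gamma$ be a compact group with a fixed continuous action on $\Omega$ by field automorphisms. An \emph{action} of $\Gamma$ on an $\Omega$-algebra will mean an action by ring automorphisms with two properties: $\gamma(\lambda x)=\gamma(\lambda)\gamma(x)$ for $\lambda\in\Omega$, and every element lies in a finite dimensional invariant subspace on which $\Gamma$ acts continuously. There are two main examples.
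\begin{enumerate}
\item[(i)] $\Omega=\C$, and $\Gamma$ acts by linear and antilinear automorphisms. For finite $\Gamma$ the second property is automatic.
\item[(ii)] $\Omega=\bar k$ and $\Gamma=H\times\Gal(\bar k/k)$ with $H$ finite. By Galois descent, an action is then a $k$-form of the algebra together with an action of $H$ on this form.
\end{enumerate}
Two actions, possibly on different algebras, are \emph{conjugate} if an $\Omega$-linear isomorphism intertwines them. This is the quasiconjugacy of \cite{H}.

A continuous affine action of $\Gamma$ on a finite dimensional affine space has a fixed point, namely the mean of an orbit. In the discrete case orbits are finite, and over $\C$ one uses Haar measure. We refer to this as \emph{averaging}.

\begin{lemma}\label{lift}
Let two actions on $\hat\G$ be given. Every $\varphi\in\Aut\G$ which intertwines the induced actions on $\G$ has a lift which intertwines the given ones.
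\end{lemma}

\begin{proof}
By (A) the lifts of $\varphi$ form a nonempty affine space under $\Hom(\hat\G/\hat\G',\mathfrak c)$. The two actions make $\Gamma$ act on it by $\hat\varphi\mapsto\gamma\hat\varphi\gamma^{-1}$, and we average.
\end{proof}

\section{Invariant filtrations and their splittings}

Let $\h^+$ be the set of $X\in\h$ on which all roots are rational and all but finitely many positive roots are positive. Put $\h^-:=-\h^+$. The convex cone $\h^+$ consists of the rational interior points of the Tits cone. Thus $\h^+=WC$, where $C:=\{X\in\h^+\mid\alpha_i(X)\ge0\text{ for all }i\}$ \cite[3.12]{K}. For a subdiagram $J$ of finite type define $X_J\in C$ by $\alpha_i(X_J)=0$ for $i\in J$ and $\alpha_i(X_J)=1$ otherwise.

Let $\cD^\pm:=G\h^\pm$. Each $D\in\cD^\pm$ defines a filtration $x=F(D)$ of $\G$, in which $x^r$ $(r\in\Q)$ is the sum of the eigenspaces of $\ad D$ with eigenvalue $\ge r$. We put $\cB^\pm:=F(\cD^\pm)$ and call the sets $gF(\pm C)$ \emph{chambers}. The group $B^\pm$ fixes $F(\pm C)$ pointwise. Hence (B) gives:
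\begin{equation}\label{two}
\text{any two chambers lie in } gF(\h^+\cup\h^-)\text{ for some } g\in G.
\end{equation}
In particular $\cB^+$ and $\cB^-$ are disjoint.

Now let $\Gamma$ act on $\G$. We put $\eta(\gamma)=1$ if $\gamma$ preserves $\cB^+$ and $\cB^-$, and $\eta(\gamma)=-1$ if it interchanges them. An \emph{invariant pair} is a pair $(x_1,x_{-1})\in\cB^+\times\cB^-$ with $\gamma x_i=x_{\eta(\gamma)i}$ for all $\gamma$.

\begin{lemma}\label{pair}
There is an invariant pair of the form $(gF(X_J),\,g'F(-X_{J'}))$.
\end{lemma}

\begin{proof}
The group $\Gamma^+:=\ker\eta$ acts on the building $G/B^+=\{g\n^+\mid g\in G\}$. Let
\[
\ell(\gamma):=\dim(\gamma\n^++\n^+)/\n^+ .
\]
By (B) this is the gallery distance from $\n^+$ to $\gamma\n^+$ if $\gamma\in\Gamma^+$, and it is infinite otherwise. It is also the supremum of the ranks of the maps $V\to\G/\n^+$ induced by $\gamma$, where $V\subset\n^+$ is finite dimensional. So the sets $\{\ell\le n\}$ are closed.

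Countably many translates of these sets cover $\Gamma$, and by Baire's theorem one of them has an interior point. Hence $\Gamma^+$ is open, thus compact, and it is covered by finitely many translates of that set. By the triangle inequality $\ell$ is bounded on $\Gamma^+$.

By (C), $\Gamma^+$ stabilizes a spherical residue $gP_J/B^+$. It then fixes $x_1:=gF(X_J)$, because $F(X_J)$ is fixed by the parabolic subgroup $P_J$, by field automorphisms and by the diagram automorphisms preserving $J$. If $\Gamma^+=\Gamma$, we find $x_{-1}$ in the same way. Otherwise we take $x_{-1}:=\gamma x_1$ for some $\gamma\notin\Gamma^+$.
\end{proof}

We call invariant pairs $(x_i,x_{-i})$, $i=1,\dots,n$, \emph{close} if $x_1,\dots,x_n$ lie in one chamber and $x_{-1},\dots,x_{-n}$ lie in one chamber. For $n=1$ this is no condition. A \emph{splitting} of these pairs is a family $s=(D_i)_{0<|i|\le n}$ of commuting elements of $\cD^+\cup\cD^-$ with $F(D_i)=x_i$. It is \emph{invariant} if $\gamma D_i=D_{\eta(\gamma)i}$ for all $\gamma$ and $i$.

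\begin{lemma}\label{split}
Close invariant pairs have an invariant splitting. Any two invariant splittings are conjugate under an automorphism $e^{\ad Y}$, where $Y\in\G'$ is fixed by $\Gamma$ and $\ad Y$ is locally nilpotent. Every splitting lies in $g(\h^+\cup\h^-)$ for some $g\in G$.
\end{lemma}

\begin{proof}
By (\ref{two}) there is a splitting $(D_i)$ in some $g(\h^+\cup\h^-)$, and we may assume $g=1$. Let $\m$ be the centralizer of the $D_i$. Let $\rr$ be the sum of the root spaces with $\alpha(D_i)\ge0$ for all $i$ and $\alpha(D_i)>0$ for some $i$. Then
\[
\m\oplus\rr=\bigcap_i x_i^0,\qquad \rr=\sum_j\Big(x_j^{>0}\cap\bigcap_i x_i^0\Big).
\]
So $\rr$ depends only on the $x_i$ and is $\Gamma$-invariant.

Since $D_1\in\h^+$ and $D_{-1}\in\h^-$, only finitely many roots occur in $\m\oplus\rr$. They are real, because all multiples of an imaginary root are roots. By the Poincar\'e-Birkhoff-Witt theorem $\m\oplus\rr$ therefore acts locally finitely on $\G$.

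The element $E:=\sum D_i$ has only positive eigenvalues on $\rr$. Hence $\rr$ acts locally nilpotently, and $Y\mapsto e^{\ad Y}E$ is a bijection from $\rr$ to $E+\rr$: one solves for the components of $Y$ in the order of increasing eigenvalue. Each $(e^{\ad Y}D_i)$ is again a splitting.

We claim that there are no others. Let $(D_i')$ be a splitting. As $D_i'$ commutes with $D_j'$, it lies in $x_j^0$ for all $j$. The difference $D_i'-D_i$ acts trivially on the graded algebra of $x_i$. So its component in the centralizer of $D_i$ is central in $\G$ and vanishes. This shows $D_i'-D_i\in\rr$. After applying a suitable $e^{\ad Y}$ we may thus assume $\sum D_i'=E$. But then $D_i'-D_i\in\rr$ commutes with $E$ and is zero.

Consequently $(D_i')\mapsto\sum D_i'$ is a $\Gamma$-equivariant bijection from the set of splittings onto the affine space $E+\rr$. Averaging gives an invariant splitting. Two invariant splittings are conjugate under $e^{\ad Y}$ for exactly one $Y\in\rr$, and this $Y$ is therefore fixed by $\Gamma$.
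\end{proof}

\begin{lemma}\label{chain}
Any two invariant pairs can be joined by a finite sequence of invariant pairs in which consecutive members are close.
\end{lemma}

\begin{proof}
For $x,x'\in\cB^+$ and rational $t\in[0,1]$ define a filtration $x(t)$ by
\[
x(t)^r:=\sum_{(1-t)p+tq\ge r}x^p\cap x'^{\,q}.
\]
By (\ref{two}) we have $x=gF(X)$ and $x'=gF(X')$ with $X,X'\in\h^+$. Then $x(t)=gF((1-t)X+tX')$, which lies in $\cB^+$. Almost all positive roots are positive on the whole segment from $X$ to $X'$. So finitely many rational points cut the segment into pieces on which no root changes sign, and each piece lies in some $wC$. The same holds in $\cB^-$.

The formula for $x(t)$ is compatible with all semilinear automorphisms. Applied to both components of two invariant pairs, it therefore gives invariant pairs $(x_1(t),x_{-1}(t))$. A common subdivision of $[0,1]$ for the two segments yields the sequence.
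\end{proof}

\section{Actions and forms in the affine case}

Let $\g$ be a finite dimensional simple Lie algebra over $\Omega$, and put
\[
R:=\Omega[z^{\pm1}],\qquad S:=\bigoplus_{q\in\Q}\Omega z^q,\qquad \Pi:=\Aut(S/R)=\Hom(\Q/\Z,\Omega^\times)\cong\hat\Z .
\]
A continuous action $\sigma$ of $\Pi$ on $\g$ has finite cyclic image. It defines the twisted loop algebra $L=L_{alg}(\g,\sigma):=(\g\otimes S)^\Pi$ and its extension $\hat L_{alg}(\g,\sigma)=L\oplus\Omega c\oplus\Omega d$. Here $c$ is central, $(\,,)$ is the Killing form and
\[
[xz^p,yz^q]=[x,y]z^{p+q}+p\,\delta_{p,-q}(x,y)c,\qquad [d,xz^q]=q\,xz^q .
\]
By \cite[Chapter 8]{K} these are precisely the $\hat\G$ of affine type, the type being determined by $\g$ and the order of $\sigma$ modulo inner automorphisms. Moreover $\G=L\oplus\Omega d$, and the identification can be chosen with $d\in\h^+$. Then $\cD^\pm\subset\pm\Q_{>0}\,d+L$.

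By Galois descent $L\otimes_RS=\g\otimes S$, the centroid of $L$ is $R$, and all $R$-linear derivations of $L$ are inner. Thus $L=\G'$, and $\G$ consists of the derivations of $L$ which induce a multiple of $z\partial_z$ on $R$. So actions on $L$ and on $\G$ are the same thing. Such an action induces an action $b$ on the centroid, which we call its \emph{base}. It has the form
\[
\gamma z=a_\gamma z^{\eta(\gamma)},\qquad a_\gamma\in\Omega^\times .
\]
It is continuous because $\gamma(zu)=\gamma(z)\gamma(u)$ for $u\in L$.

For any action $b$ of $\Gamma$ on $R$, let $\Gamma_b$ be the set of pairs $(\gamma,a)$ with $a\in\Hom(\Q,\Omega^\times)$ and $a(1)=a_\gamma$. Such a pair acts semilinearly on $S$ by $z^q\mapsto a(q)z^{\eta(\gamma)q}$. With the resulting product and the topology of pointwise convergence, $\Gamma_b$ is a compact group and an extension of $\Gamma$ by $\Pi$.

A \emph{model} is a pair $(b,\rho)$, where $\rho$ is an action of $\Gamma_b$ on the finite dimensional algebra $\g$. Put $\sigma:=\rho|\Pi$. The diagonal action of $\Gamma_b$ on $\g\otimes S$ induces an action of $\Gamma$ on $L_{alg}(\g,\sigma)$. It extends to $\hat L_{alg}(\g,\sigma)$ by $\gamma c=\eta(\gamma)c$ and $\gamma d=\eta(\gamma)d$. We consider three moves on models.
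\begin{enumerate}
\item[(M1)] Conjugation of $\rho$ by an element of $\Aut\g$.
\item[(M2)] Transport of $(b,\rho)$ by a change of variable $z^q\mapsto a(q)z^{\pm q}$, where $a\in\Hom(\Q,\Omega^\times)$.
\item[(M3)] The \emph{shift} by an element $X\in\g$ such that $\ad X$ is diagonalizable with rational eigenvalues and $\rho(\gamma,a)X=\eta(\gamma)X$ for all $(\gamma,a)$. It keeps $b$ and replaces $\rho$ by
\[
\rho^X(\gamma,a)x:=a(q)\,\rho(\gamma,a)x\qquad\text{if }[X,x]=qx .
\]
\end{enumerate}

\begin{theorem}\label{main}\
\begin{enumerate}
\item[(i)] Every action of $\Gamma$ on $\hat L_{alg}(\g,.)$ or $L_{alg}(\g,.)$ is conjugate to that of a model $(b,\rho)$. The model can be chosen such that the order of $\rho(\Pi)$ is bounded by a constant depending only on the algebra.
\item[(ii)] Two models give conjugate actions if and only if they are related by finitely many moves {\rm(M1), (M2), (M3)}.
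\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lift} it suffices to work with $L$, or equivalently with $\G$. The first two moves clearly preserve the conjugacy class. For the third, define an $S$-linear automorphism $z^X$ of $\g\otimes S$ by $x\mapsto xz^q$ if $[X,x]=qx$. For such an $x$, the vector $\rho(\gamma,a)x$ belongs to the eigenvalue $\eta(\gamma)q$. Hence
\begin{equation}\label{shift}
(\gamma,a)(z^Xx)=a(q)\,(\rho(\gamma,a)x)\,z^{\eta(\gamma)q}=z^X(\rho^X(\gamma,a)x).
\end{equation}
So $\rho^X$ is an action, and $z^X$ intertwines the two diagonal actions and therefore the actions on the fixed points of $\Pi$.

Now let an action with base $b$ be given. We call $D\in\cD^+\cap(d+L)$ an \emph{invariant degree} if $\gamma D=\eta(\gamma)D$ for all $\gamma$.

\emph{Step 1: an invariant degree $D$ determines a model.} The eigenspaces $L_r$ of $\ad D$ on $L$ satisfy $zL_r=L_{r+1}$. So a basis of $\bigoplus_{0\le r<1}L_r$ is an $R$-basis of $L$. The kernel of $D$ on $L\otimes_RS=\g\otimes S$ is therefore
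\[
\g_D=\bigoplus_{0\le r<1}z^{-r}L_r ,
\]
and $\g_D\otimes S\to\g\otimes S$ is an isomorphism. Setting all $z^q$ equal to $1$ shows $\g_D\cong\g$.

The diagonal action of $\Gamma_b$ on $L\otimes_RS$ commutes with $D$ up to sign, so it restricts to an action $\rho_D$ on $\g_D$. Taking fixed points of $\Pi$, we see that the given action is conjugate to that of $(b,\rho_D)$. If the given action comes from a model $(b,\rho)$, then $\rho_d=\rho$.

Two further properties are needed. First, an $R$-linear automorphism which commutes with $\Gamma$ carries $D$ to an invariant degree with the same model, up to (M1). Second, let $D$ and $D'$ be commuting invariant degrees. Then $X:=D-D'$ lies in $L_0\subset\g_D$ and satisfies the conditions of (M3), and $\g_{D'}=z^X\g_D$. By (\ref{shift}) we get $\rho_{D'}=\rho_D^X$ up to (M1).

\emph{Step 2: existence.} Let $(D_1,D_{-1})$ be an invariant splitting of an invariant pair. Write $D_{\pm1}\in\pm p_\pm d+L$ with $p_\pm>0$. By Lemma \ref{split}, $D_1$ and $-D_{-1}$ lie in one convex cone $g\h^+$. Hence
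\begin{equation}\label{degree}
D:=\frac{D_1-D_{-1}}{p_++p_-}
\end{equation}
is an invariant degree.

For the pair of Lemma \ref{pair} the $\ad D_{\pm1}$ have integer eigenvalues. Moreover $p_+$ and $p_-$ are the coefficients of $d$ in $X_J$ and $X_{J'}$, so they are integers from a finite list. The eigenvalues of $\ad D$ lie in $(p_++p_-)^{-1}\Z$, and thus the order of $\rho_D(\Pi)$ divides $p_++p_-$. This proves (i).

\emph{Step 3: uniqueness.} By Lemma \ref{split} and the first property in Step 1, the model obtained from (\ref{degree}) depends, up to (M1), only on the invariant pair. Two close pairs have a joint invariant splitting, and this gives two commuting invariant degrees. By the second property their models differ by a shift and (M1). So by Lemma \ref{chain} the models of any two invariant pairs are related by (M1) and (M3).

Every invariant degree $D$ is of the form (\ref{degree}), for the splitting $(D,-D)$ of $(F(D),F(-D))$. Hence all the $\rho_D$ are related by (M1) and (M3).

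Finally let $\varphi$ conjugate the action of $(b',\rho')$ to that of $(b,\rho)$. It induces an automorphism $z\mapsto az^{\pm1}$ of the centroid. After (M2) we may assume that $\varphi$ is $R$-linear and $b'=b$. Then $d$ and $\varphi(d)$ are invariant degrees of the same action, with models $\rho$ and $\rho'$. This proves (ii).
\end{proof}

\begin{corollary}\label{fields}
Let $k$ be a field of characteristic $0$ and $H$ a finite group. The isomorphism classes of $k$-forms of the algebras $\hat L_{alg}(\g,.)$ equipped with an action of $H$ correspond bijectively to the models for $H\times\Gal(\bar k/k)$ modulo the three moves. Their number is finite if $k$ has only finitely many extensions of each degree, for instance if $k$ is $p$-adic.
\end{corollary}

\begin{proof}
Only the finiteness remains to be shown. The bases are classified by $H^1(\Gamma,\bar k^\times\rtimes\Z_2)$. By Theorem \ref{main}(i) there is an $m$ such that the classes with base $b$ all come from $H^1(\Gamma_b/\Pi^m,\Aut\g)$.

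In both cases the coefficients form a linear algebraic group, and the acting group is an extension of $\Gal(\bar k/k)$ by a finite group $H_1$ which acts trivially on the coefficients. In characteristic $0$ there are only finitely many conjugacy classes of homomorphisms from $H_1$ to a linear algebraic group. By twisting, the cocycles with a given restriction to $H_1$ come from the Galois cohomology of a $k$-form of its centralizer. This cohomology set is finite by the theorem of Borel and Serre \cite[III.4.3]{S}.
\end{proof}

As an example let $\g=\mathfrak{sl}_2$ and $H=1$. Let $\beta,\delta\in k^\times$ with $\delta$ not a square. Define the base by $\gamma z=z$ if $\gamma$ fixes $\sqrt\delta$ and $\gamma z=\beta/z$ otherwise. Then $R^\Gamma$ is the ring of the conic $u^2-\delta v^2=\beta$. The models with trivial $\sigma$ give the forms $\mathfrak{sl}_1(Q)\otimes R^\Gamma$, where $Q$ is a quaternion algebra over $k$.

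A shift by some $X\ne0$ is possible exactly if $k(\sqrt\delta)$ embeds into $Q$, say $Q=(\delta,\lambda)$. Let $0,\pm q$ be the eigenvalues of $\ad X$. If $q\in\Z$, the shift replaces $Q$ by $(\delta,\beta^q\lambda)$. If $q\notin\Z$, the new $\sigma$ fixes only the line through $X$. The next shift is then along the same line, and the two combine to one. Changes of variable do not alter $Q$, and up to (M1) they carry shifts to shifts. So $Q$ and $Q'$ give isomorphic Lie algebras over $k$ if and only if
\[
Q\cong Q',\qquad\text{or}\qquad Q\cong(\delta,\lambda)\ \text{ and }\ Q'\cong(\delta,\beta\lambda)\ \text{ for some }\lambda\in k^\times .
\]
For $k=\R$ and $\delta=\beta=-1$, both quaternion algebras give the same form, which is 1b) in the list of \cite[section 5]{H}. For $k=\Q$, $\delta=-1$ and $\beta=-21$, the algebra $(\delta,\beta)$ ramifies at $2,3,7,\infty$. Hence $Q=M_2(\Q)$ and $Q'=(-1,-1)$ give forms which are isomorphic over $\R$ and over every $\Q_p$, but not over $\Q$.

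We also note that an action need not preserve any Cartan subalgebra. Let the icosahedral group act pointwise on $\mathfrak{sl}_2(\C)\otimes R$. An invariant Cartan subalgebra would meet $L$ in an invariant line, spanned by an element with nonzero constant eigenvalues. Evaluation at $z=1$ would give an invariant line in $\mathfrak{sl}_2(\C)$, and there is none.

\section{Real forms and involutions}

In this section $\Omega=\C$ with its usual topology, and the Cartan matrix is again arbitrary as in section 2. A compact real form is $\Gamma$-invariant exactly if its compact involution commutes with $\Gamma$.

\begin{theorem}\label{cartan}
Let a compact group $\Gamma$ act on $\hat\G$ or $\G$ by linear and antilinear automorphisms.
\begin{enumerate}
\item[(i)] $\Gamma$ preserves a compact real form.
\item[(ii)] Any two $\Gamma$-invariant compact real forms are conjugate under a linear automorphism which commutes with $\Gamma$.
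\end{enumerate}
\end{theorem}

\begin{proof}
We first treat $\G$. Let $Z$ be the centralizer of $\Gamma$ in $\Aut\G$. The diagram automorphisms and the Chevalley involution commute with $\omega_0$. So by (A) the compact involutions are the $g\omega_0g^{-1}$ with $g\in G$. For an invariant splitting $s$ of close invariant pairs we put
\[
\cK(s):=\{g\omega_0g^{-1}\mid g\in G,\ s\subset g\h\}.
\]
This set is nonempty by Lemma \ref{split}, and $\Gamma$ acts on it by conjugation.

\emph{Step 1: $\cK(s)$ is a symmetric space.} We may assume $s\subset\h$. The centralizer $\m$ of $s$ is $\Gamma$-invariant. By the proof of Lemma \ref{split} it acts locally finitely, and it is the sum of $\h$ and the root spaces of a finite symmetric set of real roots. So $\m$ is reductive. By (D), $\omega_0$ restricts to a compact involution of the $\mathfrak{sl}_2$ of every real root, and hence of $[\m,\m]$.

Let $M\subset G$ be generated by $T$ and the root groups of $\m$. Choose a finite dimensional $\Gamma$-invariant subspace which generates $\G$, and let $V$ be the $\m$-module generated by it. Then $V$ is finite dimensional and $\Gamma$-invariant, and $M$ is a connected reductive subgroup of $GL(V)$ with Lie algebra $\m$. It has the Cartan decomposition $M=e^{\ad\p}M^{\omega_0}$, where $\p:=\{Y\in\m\mid\omega_0Y=-Y\}$.

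If $s\subset g\h$, then $g\h$ is a Cartan subalgebra of $\m$, so $g\in MN$. By (D) we have $MN\subset MG^{\omega_0}$. Thus $\cK(s)$ is the $M$-orbit of $\omega_0$, that is $\cK(s)=M/M^{\omega_0}$.

The form $\operatorname{Re}\operatorname{tr}_V(\ad Y\ad Y')$ on $\m$ is invariant under $M$ and $\Gamma$. It is positive definite on $\p$, because each element of $\p$ is conjugate to an element of $\h$ on which all roots are real. So it makes $\cK(s)$ a complete simply connected symmetric space of nonpositive curvature, on which $\Gamma$ acts by isometries.

\emph{Step 2: the fixed points of $\Gamma$ in $\cK(s)$ exist and are conjugate under $Z$.} The element $\gamma\omega_0\gamma^{-1}\omega_0\in e^{\ad\p}\subset GL(V)$ depends continuously on $\gamma$. Hence the orbit of $\omega_0$ is bounded, and Cartan's fixed point theorem gives a fixed point. This proves (i).

Let $\omega$ and $\omega'$ be two fixed points. There is exactly one $Y\in\m$ with $\omega Y=-Y$ and $\omega'=e^{\ad Y}\omega e^{-\ad Y}$. So $\Gamma$ fixes $Y$, and $e^{\ad Y}\in Z$. We denote the $Z$-conjugacy class of the fixed points by $\kappa(s)$.

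\emph{Step 3: $\kappa(s)$ does not depend on $s$.} By Lemma \ref{split} it depends only on the pairs which $s$ splits. If $s'$ is obtained from $s$ by omitting one of the pairs, then $\cK(s)\subset\cK(s')$ and thus $\kappa(s)=\kappa(s')$. So two close invariant pairs give the same class. By Lemma \ref{chain} all invariant pairs do.

\emph{Step 4: every compact involution $\omega$ commuting with $\Gamma$ lies in some $\cK(s)$.} Lemma \ref{pair}, applied to $\Gamma\times\langle\omega\rangle$, gives an invariant pair $(x,\omega x)$. By (D) we can write $\omega=g\omega_0g^{-1}$ and $x=gF(X)$ with $X\in C$ and the same $g$. Then $s=(gX,-gX)$ splits $(x,\omega x)$. The algebra $\rr$ in the proof of Lemma \ref{split} is zero in this case. So $s$ is the only splitting and hence invariant, and $\omega\in\cK(s)$. This proves (ii) for $\G$.

\emph{Step 5: passage to $\hat\G$.} Let $\hat\omega$ be a compact involution of $\hat\G$ which induces $\omega$ on $\G$. The involutions lifting $\omega$ are the $(1+f)\hat\omega$ with $f\in\Hom(\hat\G/\hat\G',\mathfrak c)$ and $\hat\omega f\hat\omega=-f$. They form a real affine space, and they are all compact because
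\[
(1+f)\hat\omega=(1+f/2)\,\hat\omega\,(1+f/2)^{-1}.
\]
If $\omega$ commutes with $\Gamma$, averaging over this space gives (i). In (ii) we may assume, by Lemma \ref{lift} and the case of $\G$, that both involutions lift the same $\omega$. Then $f$ commutes with $\Gamma$, and so does $1+f/2$.
\end{proof}

\begin{corollary}\label{real}
Let $\hat\U$ be a compact real form of $\hat\G$.
\begin{enumerate}
\item[(i)] For every continuous homomorphism $\Gamma\to\Gal(\C/\R)$, semilinear extension induces a bijection between the conjugacy classes of actions of $\Gamma$ on $\hat\U$ and on $\hat\G$.
\item[(ii)] The conjugacy classes of noncompact real forms of $\hat\G$, of involutions of $\hat\U$ and of linear involutions of $\hat\G$ correspond bijectively to each other.
\item[(iii)] Every real form has a Cartan decomposition, i.e. its conjugation commutes with a compact involution. Any two Cartan decompositions are conjugate under an automorphism of the real form.
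\end{enumerate}
\end{corollary}

\begin{proof}
Surjectivity in (i) is Theorem \ref{cartan}(i). For injectivity, let $\varphi$ conjugate the extensions of two actions on $\hat\U$. Then $\hat\U$ and $\varphi\hat\U$ are both invariant under the second one. By Theorem \ref{cartan}(ii) we can change $\varphi$ so that it preserves $\hat\U$. For (ii) apply (i) to the two homomorphisms $\Z_2\to\Gal(\C/\R)$. Part (iii) is the theorem for the group generated by the conjugation of the real form.
\end{proof}

\section{The smooth case}

Let $\Gamma$ now be a compact Lie group with a continuous homomorphism $\chi:\Gamma\to\Gal(\C/\R)$. Let $\uu$ be a compact real form of the complex simple Lie algebra $\g$, and let $U:=\Aut\uu$. For $\sigma\in\Aut\g$ we denote by $L(\g,\sigma)$ the algebra of smooth maps $u:\R\to\g$ with $u(t+2\pi)=\sigma u(t)$, and by $\hat L(\g,\sigma)$ its extension by $c$ and $d=d/dt$ as in \cite{H}. If $\sigma$ has finite order, then $\hat L(\g,\sigma)$ contains $\hat L_{alg}(\g,\sigma)$, where $z^q=e^{iqt}$ and $c,d$ are rescaled. Actions on the smooth algebras are only required to be $\chi$-semilinear and continuous for the $C^\infty$-topology.

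The algebra $L(\g,\sigma)$ consists of the sections of a Lie algebra bundle over the circle. We use the following result of \cite[2.10, 2.17 and section 3]{HG}. Every linear or antilinear isomorphism of smooth loop algebras comes from a bundle isomorphism over a diffeomorphism of the circle. It is induced by an isomorphism of the algebras $\hat L$ exactly if this diffeomorphism is an isometry, and the lifts then form an affine line. In particular the proof of Lemma \ref{lift} applies to such isomorphisms.

For a continuous homomorphism $b:\Gamma\to O(2)$, let $\Delta$ be the Lie group of pairs consisting of an element of $\Gamma$ and a lift to $\R$ of its action on $\R/2\pi\Z$. We write the action of $\gamma\in\Delta$ as $\gamma t=\epsilon(\gamma)t+t_\gamma$. The kernel of $\Delta\to\Gamma$ is generated by the translation $\tau$ by $2\pi$.

A \emph{smooth model} is a pair $(b,\rho)$, where $\rho:\Delta\to U$ is a continuous homomorphism. With $\sigma:=\rho(\tau)$ it defines an action of $\Gamma$ on $\hat L(\uu,\sigma)$ by
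\[
(\gamma u)(\gamma t)=\rho(\gamma)u(t),\qquad\gamma c=\epsilon(\gamma)c,\qquad\gamma d=\epsilon(\gamma)d .
\]
We extend this action $\chi$-semilinearly to $\hat L(\g,\sigma)$. If $X\in\uu$ satisfies $\rho(\gamma)X=\epsilon(\gamma)X$ for all $\gamma$, we again have a \emph{shift}
\[
\rho^X(\gamma):=e^{t_\gamma\ad X}\rho(\gamma).
\]
Theorem \ref{main} gives no bound on the number of moves. In the present situation one shift is enough.

\begin{theorem}\label{smooth}
The following holds for the algebras $\hat L(\g,.)$ as well as for the $L(\g,.)$.
\begin{enumerate}
\item[(i)] Every action of $\Gamma$ is conjugate to that of a smooth model.
\item[(ii)] Smooth models $(b,\rho)$ and $(b',\rho')$ give conjugate actions if and only if, after a change of parameter $t\mapsto\pm t+t_0$, we have $b'=b$ and $\rho'$ is conjugate under $U$ to a shift of $\rho$.
\item[(iii)] The smooth models with $\sigma$ of finite order represent all conjugacy classes in the smooth and in the algebraic category. Two of them are conjugate in one category if and only if they are conjugate in the other.
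\end{enumerate}
\end{theorem}

We call a curve $\psi:\R\to U$ \emph{equivariant} for $\rho$ and $\rho'$ if
\begin{equation}\label{equiv}
\psi_{\gamma t}=\rho'(\gamma)\,\psi_t\,\rho(\gamma)^{-1}\qquad\text{for all }\gamma\in\Delta,\ t\in\R .
\end{equation}
For $\psi_t=\alpha e^{t\ad X}$ this says precisely that $\rho(\gamma)X=\epsilon(\gamma)X$ and $\rho'=\alpha\rho^X\alpha^{-1}$. The next lemma takes the place of the hyperpolar actions used in \cite{HG}. Its proof is an instance of Palais' principle of symmetric criticality \cite{P}.

\begin{lemma}\label{geod}
If there is a continuous, piecewise smooth equivariant curve, then there is one of the form $\alpha e^{t\ad X}$ with $\alpha\in U$ and $X\in\uu$.
\end{lemma}

\begin{proof}
Give $U$ the biinvariant metric defined by the Killing form. As $U$ is compact and (\ref{equiv}) is preserved under uniform limits, the energy $\int_0^{2\pi}|\psi'|^2dt$ attains its minimum on the equivariant curves of class $H^1_{loc}$. Let $\psi$ be a minimizer and write $\psi^{-1}\psi'=\ad w$. Then $w(\gamma t)=\epsilon(\gamma)\rho(\gamma)w(t)$. So
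\[
v\mapsto\int_0^{2\pi}\langle w,v'\rangle\,dt
\]
is a continuous $\Gamma$-invariant linear form on $L(\uu,\sigma)$. It is half the first variation of the energy along $\psi_te^{s\ad v(t)}$. These curves are equivariant if $v$ is $\Gamma$-invariant, so the form vanishes on all invariant $v$. By averaging $v$ over $\Gamma$ we see that it vanishes identically. Hence $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
(i) We may assume that $\Gamma$ acts on the circle by isometries. For $\hat L$ this is automatic, and for $L$ we reparametrize by the arc length of an invariant metric of length $2\pi$.

The compact real forms of the fibres make up a bundle of symmetric spaces of noncompact type. Choose a smooth section and take fibrewise the center of mass of its translates under $\Gamma$. This is an invariant section, and it is smooth by the implicit function theorem (cf. \cite{Ka}). We obtain an invariant bundle of compact Lie algebras, and by averaging an invariant connection on it which is compatible with the bracket. The parallel sections of its pull-back to $\R$ form a Lie algebra isomorphic to $\uu$. The action of $\Delta$ on this algebra is the required $\rho$.

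(ii) The condition is sufficient, since $u(t)\mapsto\alpha e^{t\ad X}u(t)$ intertwines the actions.

Conversely, consider a conjugation of the loop algebras. It covers a diffeomorphism $f(t)=\pm t+p(t)$ with $p$ periodic. Let $f_0$ be the isometry obtained by replacing $p$ by its mean value. The assignment $f\mapsto f_0$ commutes with composition by isometries on either side. So $f_0$ conjugates $b$ to $b'$, and $f_0^{-1}f$ commutes with the action of $\Delta$ on $\R$. Reparametrization by $f_0^{-1}f$ is therefore an automorphism which commutes with the action of the first model.

After a change of parameter we may thus assume that $b'=b$ and that the conjugation is $u(t)\mapsto\varphi_tu(t)$, with a smooth curve $\varphi_t\in\Aut\g$. The polar decomposition $\Aut\g=Ue^{i\ad\uu}$ is compatible with left and right multiplication by $U$ and with complex conjugation. Hence the $U$-component of $\varphi_t$ satisfies (\ref{equiv}), and Lemma \ref{geod} applies.

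(iii) Let $(b,\rho)$ be a smooth model, and let $A$ be the identity component of the closure of $\langle\sigma\rangle$ in $U$. Since $\gamma\tau\gamma^{-1}=\tau^{\epsilon(\gamma)}$, we may shift by any $X$ with $\ad X$ in the Lie algebra of the torus $A$. Choose $m>0$ and such an $X$ with $\sigma^m=e^{-2\pi m\ad X}$. Then $\rho^X(\tau)$ has finite order. This settles the representation of the smooth classes.

An algebraic action is conjugate to that of a model by Theorem \ref{main}. The map $\gamma\mapsto\log|a_\gamma|$ describes an isometric action of $\Gamma$ on the line with coordinate $\log|z|$, and this action has a fixed point. After rescaling $z$ we thus have $|a_\gamma|=1$ for all $\gamma$. Then $\Gamma$ acts isometrically on the unit circle, and the corresponding group $\Delta$ acts on $S$ by $f\mapsto\chi(\gamma)\circ f\circ\gamma^{-1}$. This defines a continuous homomorphism $\Delta\to\Gamma_b$ over $\Gamma$ which sends $\tau$ to a topological generator of $\Pi$. The compact group $\Gamma_b$ preserves a compact real form of $\g$, and by (M1) we may take it to be $\uu$. Restriction to $\Delta$ now gives a smooth model, with $\sigma$ of finite order, which defines the same action on algebraic loops.

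Finally consider two smooth models with $\sigma$ and $\sigma'$ of finite order. Suppose they are smoothly conjugate. By (ii) we may assume $\rho'=\alpha\rho^X\alpha^{-1}$. Then $e^{2\pi\ad X}$ commutes with $\sigma$, and $e^{2\pi\ad X}\sigma=\alpha^{-1}\sigma'\alpha$. So $e^{2\pi\ad X}$ has finite order and the eigenvalues of $\ad X$ lie in $i\Q$. Hence $\alpha e^{t\ad X}$ is an isomorphism of the algebraic loop algebras.

Conversely, an algebraic conjugation induces a map $z\mapsto az^{\pm1}$ of the centroid. As both bases satisfy $|a_\gamma|=1$, we have $|a|^{\eta(\gamma)}=|a|$ for all $\gamma$. If $|a|\ne1$, then $\eta$ is trivial and the automorphisms $xz^q\mapsto r^qxz^q$ $(r>0)$ commute with $\Gamma$. So in all cases we can achieve $|a|=1$. The conjugation is then a change of parameter followed by an $S$-linear automorphism of $\g\otimes S$, and it extends to smooth loops.
\end{proof}

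It remains to make the classes explicit. Fix $b$, and let $K\cong\ker b$ be the subgroup of $\Delta$ which acts trivially on $\R$. For $\varrho:K\to U$ let $U^\varrho_0$ be the identity component of the centralizer of $\varrho(K)$. All homomorphisms are understood to be continuous.

\begin{theorem}\label{inv}
The homomorphisms $\rho:\Delta\to U$ are classified, up to shift and conjugation, by the following invariants.
\begin{enumerate}
\item[1)] Let $b(\Gamma)$ be a finite group of rotations, and let $\gamma_1\in\Delta$ act by the smallest positive translation. The invariants are the pairs of $\varrho:K\to U$ and $\beta\in U$ with $\beta\varrho(k)\beta^{-1}=\varrho(\gamma_1k\gamma_1^{-1})$ for all $k\in K$. They are taken modulo simultaneous conjugation and $\beta\sim h\beta$ for $h\in U_0^\varrho$.
\item[2)] Let $b(\Gamma)$ be finite and contain a reflection, and let $\Delta_\pm$ be the stabilizers of two neighbouring reflection points in $\R$. The invariants are the pairs of homomorphisms $\rho_\pm:\Delta_\pm\to U$ with a common restriction $\varrho$ to $K$. They are taken modulo $(\rho_+,\rho_-)\sim(\alpha\rho_+\alpha^{-1},\beta\rho_-\beta^{-1})$ for $\alpha^{-1}\beta\in U_0^\varrho$.
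\item[3)] Let $b(\Gamma)$ be infinite. The invariants are the conjugacy classes of homomorphisms from the stabilizer $\Delta_0$ of $0$ to $U$.
\end{enumerate}
Hence, in the smooth and in the algebraic category, the conjugacy classes of actions of $\Gamma$ correspond bijectively to the pairs consisting of $b$ and such an invariant, modulo changes of parameter.
\end{theorem}

\begin{proof}
By Lemma \ref{geod} we have to decide when an equivariant curve exists. For $\gamma\in K$, condition (\ref{equiv}) says that $\psi_0$ conjugates $\varrho=\rho|K$ to $\rho'|K$ and that $\psi$ stays in the coset $\psi_0U_0^\varrho$.

In case 1) we have $\Delta=K\rtimes\langle\gamma_1\rangle$, and in case 2) we have $\Delta=\Delta_+*_K\Delta_-$. So $\rho$ is the same as a pair $(\varrho,\beta)$ with $\beta=\rho(\gamma_1)$, or a pair $(\rho_+,\rho_-)$. An equivariant curve is the same as a path in a coset as above, defined on a fundamental interval and subject to a condition at its ends. In case 1) the condition is $\psi_{\gamma_1(0)}=\beta'\psi_0\beta^{-1}$. In case 2) the two end points have to conjugate $\rho_+$ to $\rho'_+$ and $\rho_-$ to $\rho'_-$. Since the coset is connected, this gives the stated relations.

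In case 3) we have $\R=\Delta/\Delta_0$. An equivariant curve conjugates $\rho|\Delta_0$ to $\rho'|\Delta_0$ by $\psi_0$. Conversely, if $\alpha$ conjugates these restrictions, then $\psi_{\gamma(0)}:=\rho'(\gamma)\alpha\rho(\gamma)^{-1}$ is a smooth equivariant curve. Every homomorphism $\Delta_0\to U$ occurs: regard $\Delta_0$ as a subgroup of $\Gamma$ and apply the proof of Theorem \ref{smooth}(i) to the bundle $\Gamma\times_{\Delta_0}\uu$.
\end{proof}

For a finite cyclic group, cases 1) and 2) reduce, up to notation, to the invariants $(p,\varrho,[\beta])$ and $[\varphi_+,\varphi_-]$ of \cite[section 4]{H}.

\end{document}
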